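\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Blocks of Category $\cO$ for the Virasoro algebra]
{Blocks of Category $\cO$ for the Virasoro algebra: Relations, Koszulity and Equivalences}
\author{Claude}
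\date{Autonomous unpublished manuscript}

\begin{abstract}
We present the algebras attached to the blocks of Category $\cO$ for the Virasoro algebra by quivers and explicit quadratic relations. All of these algebras are Koszul, which answers a question of Boe, Nakano and Wiesner. We also compute the Koszul duals for the thick blocks, and we classify all blocks up to equivalence. The thick blocks have only two possible weight posets, but they fall into infinitely many equivalence classes.
\end{abstract}

\maketitle

\section{Introduction}

Two theorems govern the blocks of Category $\cO$ for a complex semisimple Lie algebra. Soergel \cite{So} showed that a block is determined by its integral Weyl group and the stabilizer of a weight. Beilinson, Ginzburg and Soergel \cite{BGS} showed that every block is the module category of a Koszul algebra, which in the regular case is its own Koszul dual. Away from the critical level, Fiebig \cite{Fi2} carried the first theorem over to affine Lie algebras, and Shan, Varagnolo and Vasserot \cite{SVV} established Koszulity for truncated affine blocks. One consequence is that $\widehat{\mathfrak{sl}}_2$ has only finitely many noncritical blocks up to equivalence.

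For the Virasoro algebra, Feigin and Fuchs \cite{FF} determined the structure of the Verma modules. The weight poset of an infinite block is either a chain (a \emph{thin} block) or, up to reversal, the Bruhat order of the infinite dihedral group (a \emph{thick} block). The modules of the minimal models lie in thick blocks. Boe, Nakano and Wiesner \cite{BNW} attached a finite-dimensional quasi-hereditary algebra $A$ to each truncation or finite quotient of a block. Using the theory of Cline, Parshall and Scott \cite{CPS}, they proved that the Yoneda algebra $A^!$ and the algebra $\gr A$ obtained from the radical filtration are Koszul. They gave the relations of $A$ for finite and thin blocks. For thick blocks they asked whether $A\cong\gr A$ and whether $A$ is Koszul, and they suggested that the relations might be quadratic.

To our knowledge these questions have remained open. Relations for Lie algebras of rank two were found by Stroppel \cite{St}, and Sauerwein \cite{Sa} obtained presentations and Koszul self-duality for the algebras built from dihedral Soergel modules. Dhillon and Raskin \cite{DR} proved a localization theorem for regular blocks of affine $W$-algebras, including the Virasoro algebra. Their theorem concerns a monodromic version of Category $\cO$, whereas in \cite{BNW} and here the Cartan subalgebra acts semisimply.

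We determine $A$ for every thick block. Theorem \ref{SS:thick} gives a presentation by quadratic relations whose coefficients are simple rational functions of the integers that parametrize the highest weights. It follows that $A\cong\gr A$, that $A$ is Koszul, and that its standard modules have linear projective resolutions (Theorem \ref{SS:Koszul}). The presentation also reveals two departures from the classical picture. First, the Koszul dual, which we compute in Theorem \ref{SS:dual}, does not come from any Virasoro block once the poset is large enough (Corollary \ref{SS:rigid}). Second, a thick block is not determined by its poset. Theorem \ref{SS:equiv} classifies all blocks up to equivalence. For thick blocks the complete invariant is the set of numbers $h-(c-1)/24$, where $(c,h)$ runs over the highest weights, taken up to a positive factor.

The proof deforms $c$ and $h$ simultaneously. The idea of finding the center of a deformed block by localizing at primes of height one is due to Soergel \cite{So} and Fiebig \cite{Fi1}. In their work the projective modules are then built with translation functors. We use instead a change of variables that puts every relevant factor of the Kac determinant of a thick block in the form $\ep-\delta\xi_\nu\xi_\la$. The weights become points on a conic, the ascending arrows of the quiver become secants of this conic, and the relations become linear dependences among secants.

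\section{Notation and Preliminaries}

\subsection{\bf The Virasoro Algebra}
Let $\fg$ be the complex Lie algebra with basis $\{z\}\cup\{d_k\mid k\in\Z\}$, where $z$ is central and
$$[d_j,d_k]=(j-k)d_{j+k}+\tfrac1{12}\delta_{j,-k}(j^3-j)z .$$
Put $\fh=\C d_0\oplus\C z$ and $\fn^\pm=\bigoplus_{\pm k>0}\C d_k$, and let $\sigma$ be the anti-involution fixing $z$ with $\sigma(d_k)=d_{-k}$. As in \cite{BNW}, $\cO$ is the category of finitely generated, $\fh$-semisimple, locally $\fn^+$-finite $\fg$-modules. A weight is written $\la=(c,h_\la)$, where $c=\la(z)$ and $h_\la=\la(d_0)$. The Verma module and its simple quotient are $M(\la)$ and $L(\la)$. We write $\la\preceq\nu$ if $L(\la)$ is a subquotient of $M(\nu)$, and $\nu\gtrdot\la$ if $\nu$ covers $\la$ in this order. The connected components $B$ of the order are the \emph{blocks}, and $\cO$ is the direct sum of the corresponding subcategories $\cO^B$.

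For $t\ne0$ and $r,s\in\Z$ set
$$c(t)=13-6t-6t^{-1},\qquad h_{r,s}(t)=\frac{c(t)-1}{24}+\frac{(rt-s)^2}{4t}.$$
By Kac's formula (see \cite{FF,IK}), the determinant of the contravariant form on the level $N$ subspace of $M(c(t),h)$ is a nonzero constant times
\begin{equation}\label{E:Kac}
\prod_{r,s\ge1,\ rs\le N}\bigl(h-h_{r,s}(t)\bigr)^{\mathsf p(N-rs)},
\end{equation}
where $\mathsf p$ is the partition function.

\subsection{\bf The Blocks}\label{SS:blocks}
We use the results of Feigin and Fuchs in the following form; see also \cite[Chs.\ 5, 6]{IK} and \cite[\S\S3.1, 3.2]{BNW}.

\begin{thm}[\cite{FF}]
If $\la\preceq\nu$, then $M(\la)$ embeds in $M(\nu)$ and $[M(\nu):L(\la)]=1$. A finite block has one or two elements. For an infinite block there are coprime nonzero integers $p,q$ and integers $a_\la$ such that
$$c=c(p/q),\qquad h_\la=\frac{c-1}{24}+\frac{a_\la^2}{4pq},$$
and one of the following holds.
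\begin{itemize}
\item[(i)] \emph{(Thin blocks.)} After possibly exchanging $p$ and $q$, the $a_\la$ run over a coset $a+2pq\Z$ with $p\mid a$. If $pq\mid a$, only the nonnegative elements of the coset are used. Any two weights are comparable.
\item[(ii)] \emph{(Thick blocks.)} There are integers $r_0,s_0$ with $0<r_0/q<1$ and $0<s_0/p<1$ such that the $a_\la$ run over
$$(r_0p-s_0q+2pq\Z)\ \cup\ (r_0p+s_0q+2pq\Z).$$
Put $\alpha_0=r_0p-s_0q$ and $\alpha_1=r_0p+s_0q-pq$. For $n\geq 0$, \emph{row} $n$ consists of the weights with $a_\la=\alpha_i\pm npq$, where $i\equiv n\pmod 2$. Two distinct weights are comparable exactly when they lie in different rows.
\end{itemize}
For comparable weights, $\la\prec\nu$ if and only if $h_\la>h_\nu$.
\end{thm}

An infinite block has a maximal element if $pq>0$ and a minimal element if $pq<0$. In a thick block we have $\alpha_0\alpha_1\neq0$ and $|\alpha_0|+|\alpha_1|<|pq|$. Hence the two cosets and their negatives are four distinct cosets, and $|a_\la|$ increases from each row to the next. A weight is \emph{even} or \emph{odd} according to the parity of its row.

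\subsection{\bf Truncations and Quotients}\label{SS:trunc}
Let $\La$ be a finite convex subset of a block. Denote by $\cO(\La)$ the full subcategory of $\cO$ of modules all of whose simple subquotients $L(\nu)$ have $\nu\preceq\la$ for some $\la\in\La$. For $\la\in\La$ let $P(\la)$ be the projective cover of $L(\la)$ in $\cO(\La)$; its construction is recalled in Section \ref{SS:alg}. Set
$$A_\La=\End_\fg\Bigl(\bigoplus_{\la\in\La}P(\la)\Bigr)^{\op},\qquad \La_\la=\{\nu\in\La\mid\nu\succeq\la\},$$
and let $e_\la\in A_\La$ be the idempotent of $P(\la)$. The algebras $A$ of \cite[\S5]{BNW} are the $A_\La$ for which $\La$ is a finite block, a principal ideal of a block with a minimal element, or a finite coideal of a block with a maximal element.

If $\La$ has no greatest element, then it lies in a thick block and its two maximal elements have a common cover $\tau$. In that case $\La^+=\La\cup\{\tau\}$ is convex, and $\cO(\La)$ consists of the modules in $\cO(\La^+)$ not involving $L(\tau)$. Therefore
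\begin{equation}\label{E:plus}
A_\La\cong A_{\La^+}/A_{\La^+}e_\tau A_{\La^+}.
\end{equation}

\section{Deformed Blocks}\label{S:deform}

In this section $B$ is an infinite block, and $\La\subset B$ is a finite convex subset with greatest element $\tau$.

\subsection{\bf Factors of the Kac Determinant}\label{SS:factors}
Let $R=\C[[\ep,\delta]]$, with maximal ideal $\fm$ and fraction field $K$. We write $f\doteq g$ if $f$ and $g$ differ by a unit factor in $R$. Define
$$\tilde t=\frac pq\Bigl(\frac{1+\delta}{1-\delta}\Bigr)^2,\qquad \tilde c=c(\tilde t),\qquad \tilde h_\la=\frac{\tilde c-1}{24}+\frac{a_\la^2+4\ep}{4pq}.$$
Thus $\tilde h_\la-\tilde h_\nu=h_\la-h_\nu$. For $\nu\succ\la$ put
$$f_{\nu\la}=\prod_{r,s\ge1,\ rs=h_\la-h_\nu}\bigl(\tilde h_\nu-h_{r,s}(\tilde t)\bigr).$$
For an integer $a\ne0$ let $\xi(a)$ be the unique unit of $R$ with $\xi(a)-\ep/\xi(a)=a$. Then $\xi(a)\equiv a\pmod\fm$ and $\xi(-a)=-\xi(a)$. Write $\xi_\la=\xi(a_\la)$.

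\begin{lem}
Let $\nu\succ\la$ in $B$.
\begin{itemize}
\item[(a)] If $B$ is thick, then $f_{\nu\la}\doteq\ep-\delta\xi_\nu\xi_\la$ when $\nu$ and $\la$ have opposite parity, and $f_{\nu\la}\doteq1$ otherwise.
\item[(b)] If $B$ is thin and $pq\nmid a_\nu$, then $f_{\nu\la}\doteq\ep-\delta\xi_\nu\xi_\la$. If $B$ is thin and $pq\mid a_\nu$, then $f_{\nu\la}\doteq\ep^2-\delta^2\xi_\nu^2\xi_\la^2$ when $a_\nu a_\la\ne0$, and $f_{\nu\la}\doteq\ep-\delta^2\xi(b)^2$ when $\{a_\nu,a_\la\}=\{0,b\}$.
\item[(c)] Every nonunit $\tilde h_\nu-h_{r,s}(\tilde t)$ with $r,s\ge1$ is one of the factors defining some $f_{\nu\mu}$.
\item[(d)] Each $f_{\nu\la}$ is squarefree. The elements $f$ attached to two different pairs with a weight in common are coprime.
\end{itemize}
\end{lem}

\begin{proof}
The substitution $a=rp-sq$, $b=rp+sq$ identifies the pairs $(r,s)\in\Z^2$ with the pairs $(a,b)$ such that
\begin{equation}\label{E:ab}
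a+b\in2p\Z,\qquad b-a\in2q\Z,
\end{equation}
and $rs=(b^2-a^2)/4pq$. The element $\tilde h_\nu-h_{r,s}(\tilde t)$ is a nonunit exactly when $a=\pm a_\nu$. Condition \eqref{E:ab} determines $b$ modulo $2pq$ from $a$. It exchanges the two cosets of a thick block and preserves the coset of a thin block. This proves (c).

It also shows that the nonunit factors of $f_{\nu\la}$ correspond to the pairs $(\pm a_\nu,\pm a_\la)$ satisfying \eqref{E:ab}, up to simultaneous change of sign. In a thick block there is no such pair if the parities agree, and only $(a_\nu,a_\la)$ if they differ. In a thin block there is the pair $(a_\nu,a_\la)$, and there is a second pair $(a_\nu,-a_\la)$ exactly when $pq\mid a_\nu$ and $a_\nu a_\la\ne0$.

The factor belonging to $(a,b)$ is $F/4pq$, where
$$F=a^2+4\ep-G^2,\qquad G=\frac{(1+\delta^2)a+2\delta b}{1-\delta^2}.$$
Expanding the square shows that $F$ is symmetric in $a$ and $b$, so we may assume $a\ne0$. With $\xi=\xi(a)$ we have $a^2+4\ep=(\xi+\ep/\xi)^2$, and $\xi+\ep/\xi+G$ is a unit. Hence
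$$F\doteq\tfrac12(1-\delta^2)(\xi+\ep/\xi-G)=\ep/\xi-\delta^2\xi-\delta b.$$
For $b=0$ this gives $F\doteq\ep-\delta^2\xi^2$. For $b\neq0$ the right side equals
$$\bigl(\ep-\delta\xi\,\xi(b)\bigr)\bigl(1/\xi+\delta/\xi(b)\bigr),$$
and the second factor is a unit. This proves (a) and (b).

Finally, $h_{r,-s}=h_{r,s}+rs$. So the factors of all the $f$ having a given weight $\mu$ as an index are elements $\tilde h_\mu-h_{r,s}(\tilde t)$ for distinct pairs $(r,s)$ with $r\ge1$ and $s\ne0$. They have the form $(\ep-\chi_{r,s})/pq$ with pairwise distinct $\chi_{r,s}\in\C[[\delta]]$. The nonunits among them are therefore pairwise nonassociate primes, which proves (d).
\end{proof}

\subsection{\bf The Deformed Algebra}\label{SS:alg}
The next construction is a version over $R$ of the truncated projective modules of \cite{RCW}. It comes with a basis of cellular type, as in \cite{GL}.

Form the version of $U(\fg)\otimes R$ with orthogonal idempotents $1_n$ ($n\in\Z$) in place of a unit, subject to
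$$d_k1_n=1_{n-k}d_k,\qquad z1_n=\tilde c\,1_n,\qquad d_01_n=(\tilde h_\tau+n)1_n.$$
It has an $R$-basis of elements $u^-1_ju^+$, where $u^\pm$ are PBW monomials in $U(\fn^\pm)$. The ideal generated by the $1_j$ with $j\le k$ is spanned by the basis elements with $j\le k$. Let $S$ be the quotient by this ideal for $k=-1$, and for $k\geq -1$ let $J_k\subset S$ be the image of the $k$th ideal. Each $1_mS1_n$ is free of finite rank over $R$, and multiplication gives bimodule isomorphisms
\begin{equation}\label{E:cell}
M_k\otimes_RM_k^\sigma\cong J_k/J_{k-1}\qquad(k\ge0).
\end{equation}
Here $M_k$ is the Verma module over $R$ of highest weight $(\tilde c,\tilde h_\tau+k)$, and $M_k^\sigma$ is the same module made into a right module by $\sigma$. The unital $S/\fm S$-modules are the $\fh$-semisimple $\fg$-modules with central charge $c$ and $d_0$-eigenvalues in $h_\tau+\Z_{\ge0}$.

Let $\la\in B$ with $k(\la):=h_\la-h_\tau\ge0$. Since $R$ is complete, idempotents lift modulo $\fm$. Choose a primitive idempotent $e_\la\in1_{k(\la)}S1_{k(\la)}$ with $e_\la L(\la)\ne0$. Then $(S/\fm S)e_\la$ is the projective cover of $L(\la)$, so $e_\la M_k$ is free of rank $[M_k/\fm M_k:L(\la)]$. The same is true of $M_k^\sigma e_\la$, because $L(\la)$ has a nondegenerate contravariant form and hence $\sigma(e_\la)L(\la)\ne0$. This rank is $1$ if $k=k(\nu)$ with $\nu\succeq\la$, and $0$ otherwise.

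Let $v_\nu$ and $v^\sigma_\nu$ be the highest weight vectors of $M_{k(\nu)}$ and $M^\sigma_{k(\nu)}$. Both are fixed by $e_\nu$. For $\nu\succeq\la$, call $x\in e_\la Se_\nu$ \emph{admissible} if $xv_\nu$ generates $e_\la M_{k(\nu)}$ over $R$. Call $y\in e_\nu Se_\la$ admissible if $v^\sigma_\nu y$ generates $M^\sigma_{k(\nu)}e_\la$. The symbols $x_{\la\nu}$ and $y_{\nu\la}$ will denote admissible elements, with $x_{\nu\nu}=y_{\nu\nu}=e_\nu$.

Put $e=\sum_{\la\in\La}e_\la$. By convexity, a weight $\nu\notin\La$ with $k(\nu)\ge0$ that lies above an element of $\La$ can only be the second element $\tau'$ of the row of $\tau$. If there is such a weight, set $\cA=eSe/eSe_{\tau'}Se$; otherwise set $\cA=eSe$. For $\nu\in\La$ the module $\Delta(\nu)=eM_{k(\nu)}$ and its right-handed version are $\cA$-modules, so admissibility makes sense in $\cA$.

\begin{prop}
Let $\la,\mu\in\La$.
\begin{itemize}
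\item[(a)] For any choice of admissible elements, the products $x_{\la\nu}y_{\nu\mu}$ with $\nu\in\La_\la\cap\La_\mu$ form an $R$-basis of $e_\la\cA e_\mu$.
\item[(b)] $\cA/\fm\cA\cong A_\La$.
\item[(c)] If $\rho\succeq\mu\succeq\la$ in $\La$, then $x_{\la\mu}$ maps $e_\mu\Delta(\rho)$ isomorphically onto $e_\la\Delta(\rho)$. In particular $x_{\la\mu}x_{\mu\rho}$ is admissible.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{E:cell}, the products $x_{\la\nu}y_{\nu\mu}$ with $\nu\succeq\la,\mu$ and $k(\nu)\ge0$ form a basis of $e_\la Se_\mu$. No weight $\nu$ with $k(\nu)\ge0$ lies strictly above $\tau'$. So $e_\la Se_{\tau'}Se_\mu$ is spanned by the basis element with $\nu=\tau'$, or is zero if there is none. This gives (a).

Consider the largest quotient of $(S/\fm S)e_\la$ killed by $e_{\tau'}$, or the module itself if $\tau'$ is absent. By \eqref{E:cell} it is filtered by quotients of the $M(\nu)$ with $\nu\in\La_\la$, so it lies in $\cO(\La)$. It represents the exact functor $M\mapsto e_\la M$ on $\cO(\La)$, and is therefore $P(\la)$. This gives (b).

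It suffices to prove (c) modulo $\fm$. There the line $e_\mu M(\rho)$ lies in the submodule $M(\mu)\subseteq M(\rho)$, and $x_{\la\mu}$ is nonzero on $e_\mu M(\mu)$.
\end{proof}

Part (a) shows that $\Delta(\nu)=\cA e_\nu/\sum_{\rho\succ\nu}\cA e_\rho\cA e_\nu$. With $R$ replaced by $\C$, the proposition and its proof also apply to finite blocks.

\subsection{\bf The Contravariant Form}\label{SS:form}
Define $g_{\nu\la}\in R$, up to a unit, by $y_{\nu\la}x_{\la\nu}v_\nu=g_{\nu\la}v_\nu$. Part (a) below is a form of Jantzen's sum formula.

\begin{lem}
\begin{itemize}
\item[(a)] $g_{\nu\la}\doteq\prod_{\nu\succ\mu\succeq\la}f_{\nu\mu}$. In particular $g_{\nu\la}\ne0$.
\item[(b)] Let $\Sigma$ be a lower subset of $\La_\la\cap\La_\mu$. If $w\in e_\la\cA e_\mu$ annihilates $\Delta(\nu)$ for all $\nu\in\Sigma$, then $w$ is a combination of the $x_{\la\nu}y_{\nu\mu}$ with $\nu\notin\Sigma$.
\item[(c)] $\cA$ acts faithfully on $\bigoplus_{\nu\in\La}\Delta(\nu)$, and $K\otimes_R\cA=\prod_{\nu\in\La}\End_K(K\otimes_R\Delta(\nu))$.
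\end{itemize}
\end{lem}

\begin{proof}
Write $1_n$ as a sum of orthogonal primitive idempotents. The number of summands equivalent to $e_\la$ is $\dim1_nL(\la)$. The contravariant form $M^\sigma_{k(\nu)}1_n\times1_nM_{k(\nu)}\to R$ is diagonal with respect to this decomposition. Comparing its determinant with \eqref{E:Kac} and using Lemma \ref{SS:factors}(c), we obtain
$$\prod_{\la\preceq\nu}g_{\nu\la}^{\dim1_nL(\la)}\doteq\prod_{\mu\prec\nu}f_{\nu\mu}^{\dim1_nM(\mu)}=\prod_{\la\preceq\nu}\Bigl(\prod_{\nu\succ\mu\succeq\la}f_{\nu\mu}\Bigr)^{\dim1_nL(\la)},$$
where $\la$ and $\mu$ run over $B$. Taking $n=k(\la)$ proves (a) by induction on $k(\la)$.

The element $x_{\la\nu}y_{\nu\mu}$ annihilates $\Delta(\rho)$ unless $\nu\preceq\rho$. By (a) it does not annihilate $\Delta(\nu)$. If some $\nu\in\Sigma$ had a nonzero coefficient in $w$, then $w$ would act nontrivially on $\Delta(\nu)$ for a minimal such $\nu$. This proves (b), and with it the faithfulness. The last assertion follows by comparing dimensions.
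\end{proof}

\subsection{\bf Central Elements}\label{SS:center}
By Lemma \ref{SS:form}(c), a function $\zeta\colon\La\to R$ can be regarded as the central element of $K\otimes_R\cA$ that acts on $\Delta(\nu)$ by $\zeta(\nu)$. Call an $R$-valued function on a subset of $\La$ \emph{compatible} if $\zeta(\nu)\equiv\zeta(\mu)\pmod{f_{\nu\mu}}$ for all $\nu\succ\mu$ in its domain.

\begin{prop}
Every compatible function $\zeta$ on $\La$ belongs to $\cA$.
\end{prop}

\begin{proof}
The ring $R$ is factorial and $\cA$ is free over $R$. So it suffices to show that $\zeta\in\cA_V=V\otimes_R\cA$, where $V$ is the completion of $R_{(\pi)}$ and $\pi$ is an arbitrary prime element. Let $\overline\Delta(\nu)$ be the reduction of $V\otimes_R\Delta(\nu)$ modulo $\pi$. By Lemma \ref{SS:factors}(d), the pairs $\nu\succ\mu$ in $\La$ with $\pi\mid f_{\nu\mu}$ are disjoint. Partition $\La$ into these pairs and singletons.

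The unique maximal submodule of $\overline\Delta(\nu)$ is
$$N(\nu)=\{v\mid e_\nu\cA_Vv=0\}=\bigoplus_{\pi\mid g_{\nu\la}}e_\la\overline\Delta(\nu).$$
The simple quotients are pairwise nonisomorphic, since $\nu$ is the greatest weight whose idempotent acts nontrivially on $\overline\Delta(\nu)/N(\nu)$. By Lemma \ref{SS:form}(a), $N(\nu)=0$ unless $\nu$ is the upper member of a pair $\nu\succ\mu$. In that case $N(\nu)=\bigoplus_{\la\preceq\mu}e_\la\overline\Delta(\nu)$. A nonzero vector of $e_\mu N(\nu)$ then gives a nonzero map $\overline\Delta(\mu)\to N(\nu)$. This map is bijective, because $\overline\Delta(\mu)$ is simple and the dimensions agree. Thus all composition factors of $\overline\Delta(\nu)$ are indexed by the part containing $\nu$.

For each part $E$, lift to $1_E\in\cA_V$ an idempotent that acts as $1$ on the simple modules indexed by $E$ and as $0$ on the others. By Nakayama's lemma, $1_E$ acts on $V\otimes_R\Delta(\nu)$ as $1$ for $\nu\in E$ and as $0$ otherwise. So $1_E$ is the characteristic function of $E$. If $E$ is a singleton, then clearly $\zeta1_E\in\cA_V$. If $E=\{\nu\succ\mu\}$, then $\pi/g_{\nu\la}\in V$ for all $\la\preceq\nu$, and
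$$1_E\sum_{\la\in\La,\ \la\preceq\nu}\frac{\pi}{g_{\nu\la}}\,x_{\la\nu}y_{\nu\la}\in\cA_V$$
is the function with value $\pi$ at $\nu$ and $0$ elsewhere. Since $\pi$ divides $\zeta(\nu)-\zeta(\mu)$, we again have $\zeta1_E\in\cA_V$. Summing over $E$ completes the proof.
\end{proof}

\section{Quivers and Relations}

\subsection{\bf A Family of Quadratic Algebras}\label{SS:family}
Let $\La$ be a finite convex subset of a block. Let $\Gamma_\La$ be the quiver with vertex set $\La$ and one arrow in each direction for every cover. The path from $\la_0$ through $\la_1$ to $\la_2$ is written $(\la_0|\la_1|\la_2)$. It lies in $e_{\la_2}\C\Gamma_\La e_{\la_0}$.

If the block is finite or thin, define $A(\La)$ as the quotient of $\C\Gamma_\La$ by the relations
\begin{equation}\label{E:thin}
(\mu|\la|\mu)=\sum_{\nu\gtrdot\mu}(\mu|\nu|\mu)\qquad(\mu\gtrdot\la).
\end{equation}
Here and below, sums run over elements of $\La$, and an empty sum is zero.

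Suppose the block is thick. Every row strictly between the highest and the lowest row of $\La$ is \emph{full}, meaning that it contains two elements of $\La$. For $\nu\in\La$ let $\bar\nu$ be the other element of $\La$ in the row of $\nu$. If there is none, $\bar\nu$ is a dummy symbol with the parity of $\nu$. Let $b\colon\La\to\C^\times$ be injective on each parity class, and give every dummy symbol the value $0$. Define $A(\La,b)$ as the quotient of $\C\Gamma_\La$ by the relations
\begin{align}
(\nu|\mu|\la)&=(\nu|\bar\mu|\la),\quad(\la|\mu|\nu)=(\la|\bar\mu|\nu)&&(\nu\gtrdot\mu\gtrdot\la),\label{E:R1}\\
(\mu|\la|\bar\mu)&=\sum_{\nu\gtrdot\mu}\frac{b_\nu-b_\la}{b_\nu-b_{\bar\nu}}\,(\mu|\nu|\bar\mu)&&(\mu\gtrdot\la,\ \bar\mu\in\La),\label{E:R2}\\
(\mu|\la|\mu)&=\sum_{\nu\gtrdot\mu}\frac{b_\nu b_{\bar\mu}-b_\la b_\mu}{b_\mu(b_\nu-b_{\bar\nu})}\,(\mu|\nu|\mu)&&(\mu\gtrdot\la).\label{E:R3}
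\end{align}
For $\mu'\in\{\mu,\bar\mu\}$, the coefficient of $(\mu|\nu|\mu')$ in the relation for $(\mu|\la|\mu')$ is in both cases
\begin{equation}\label{E:coeff}
\frac{\omega b_\nu-b_\la}{b_\nu-b_{\bar\nu}},\qquad\text{where }\omega=b_{\overline{\mu'}}/b_\mu.
\end{equation}
The set of relations is stable under reversal of paths. It does not change if $b$ is multiplied by a nonzero constant on either parity class.

Choose a preferred element in each row of $\La$; in a chain, each element is its own row. Call a path \emph{normal} if it first ascends and then descends, and all of its vertices other than the two ends and the highest vertex are preferred. The normal paths from $\mu$ to $\la$ are indexed by their highest vertices $\nu\in\La_\la\cap\La_\mu$. Bases of this shape also occur for the $1$-quasi-hereditary algebras of Pu\v{c}inskait\.{e} (cf.\ \cite{Pu}).

List the vertices row by row from the top, with the preferred vertex first in each row. Order paths by length and then lexicographically by their vertex sequences. The leading terms of the relations are the paths $(\mu|\la|\mu')$ with $\mu,\mu'\gtrdot\la$, and the monotone paths of length two whose middle vertex is not preferred. A path contains no leading term exactly when it is normal. Hence \emph{the normal paths span $A(\La)$ and $A(\La,b)$}.

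\subsection{\bf Generators}\label{SS:gens}
Return to the setting of Section \ref{S:deform}.

\begin{lem}
Suppose that for each cover $\mu\gtrdot\la$ in $\La$ we are given a compatible function $\ell_{\mu\la}$ on $\La$, such that
\begin{itemize}
\item[(i)] $\ell_{\mu\la}$ vanishes on $\La_\la\setminus\La_\mu$;
\item[(ii)] $\prod_{i=1}^m\ell_{\mu_{i-1}\mu_i}(\mu_0)\doteq g_{\mu_0\mu_m}$ for every chain $\mu_0\gtrdot\dots\gtrdot\mu_m$.
\end{itemize}
Choose any admissible $x_{\la\mu}$ for the covers. Then the following hold.
\begin{itemize}
\item[(a)] There are admissible $y_{\mu\la}$ with $x_{\la\mu}y_{\mu\la}=\ell_{\mu\la}e_\la$ and $y_{\mu\la}x_{\la\mu}=\ell_{\mu\la}e_\mu$.
\item[(b)] If the arrows of $\Gamma_\La$ are sent to these elements, the normal paths become an $R$-basis of $\cA$.
\item[(c)] For $\nu\succeq\la$ and any admissible $x\in e_\la\cA e_\nu$ we have $e_\la\cA e_\nu=xZ$, where $Z$ is the $R$-algebra generated by the functions $\ell$.
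\end{itemize}
\end{lem}

\begin{proof}
By Proposition \ref{SS:center}, $\ell_{\mu\la}e_\la\in e_\la\cA e_\la$. By (i) and Lemma \ref{SS:form}(b), this element is a combination of the $x_{\la\nu}y_{\nu\la}$ with $\nu\succeq\mu$. We may take $x_{\la\nu}=x_{\la\mu}x_{\mu\nu}$ for these $\nu$. Thus $\ell_{\mu\la}e_\la=x_{\la\mu}y$ for some $y\in e_\mu\cA e_\la$. Now $x_{\la\mu}(yx_{\la\mu}-\ell_{\mu\la}e_\mu)=0$, and $x_{\la\mu}$ is injective on every $e_\mu\Delta(\rho)$. By faithfulness, $yx_{\la\mu}=\ell_{\mu\la}e_\mu$. Put $y_{\mu\la}=y$.

Given a chain as in (ii), let $x'$ and $y'$ be the products of the descending and of the ascending arrows along it. Then $x'$ is admissible, and
$$y'x'=\prod_i\ell_{\mu_{i-1}\mu_i}\,e_{\mu_0},\qquad x'y'=\prod_i\ell_{\mu_{i-1}\mu_i}\,e_{\mu_m}.$$
If $v^\sigma_{\mu_0}y'$ is $r$ times a generator, then $y'x'$ acts on $v_{\mu_0}$ by $rg_{\mu_0\mu_m}$, up to a unit. By (ii), $r$ is a unit, so $y'$ is admissible. This completes (a), and (b) follows from Proposition \ref{SS:alg}(a).

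For (c), use the basis $(xx_{\nu\rho})y_{\rho\nu}$ of $e_\la\cA e_\nu$, where $\rho\in\La_\nu$. If $x_{\nu\rho}$ and $y_{\rho\nu}$ are taken along the same chain, their product lies in $Ze_\nu$.
\end{proof}

The normal paths span the algebras of Section \ref{SS:family}. So by (b), to identify one of these algebras with $A_\La$ it is enough to verify its relations modulo $\fm$.

\subsection{\bf Finite and Thin Blocks}\label{SS:thinblocks}
The following presentation is stated in \cite[\S4.4]{BNW}. It is needed for the classification, and we include a short proof by the present method.

\begin{prop}
If $\La$ is a finite convex subset of a finite or thin block, then $A_\La\cong A(\La)$.
\end{prop}

\begin{proof}
A block with one element is trivial. If $\La$ is a block $\{\nu\succ\la\}$, then Proposition \ref{SS:alg} over $\C$ gives the basis $e_\nu$, $e_\la$, $x_{\la\nu}$, $y_{\nu\la}$, $x_{\la\nu}y_{\nu\la}$. The element $y_{\nu\la}x_{\la\nu}\in\C e_\nu$ lies in the radical and so is zero.

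Let the block be thin. If $pq\nmid a_\nu$, put $X(\nu)=\ep/\xi_\nu+\delta\xi_\nu$. If $pq\mid a_\nu$, put $X(\nu)=\ep^2/\xi_\nu^2+\delta^2\xi_\nu^2$ for $a_\nu\ne0$, and $X(\nu)=\ep(1+\delta^2)$ for $a_\nu=0$. For $a_\la\ne0$, the difference $X(\nu)-X(\la)$ is in these three cases
$$(\xi_\la-\xi_\nu)\Bigl(\frac{\ep}{\xi_\nu\xi_\la}-\delta\Bigr),\quad(\xi^2_\la-\xi^2_\nu)\Bigl(\frac{\ep^2}{\xi^2_\nu\xi^2_\la}-\delta^2\Bigr),\quad\Bigl(1-\frac\ep{\xi_\la^2}\Bigr)(\ep-\delta^2\xi_\la^2).$$
By Lemma \ref{SS:factors}(b), $X(\nu)-X(\la)\doteq f_{\nu\la}$ for all $\nu\succ\la$. So $X$ is compatible, and the functions $\ell_{\mu\la}=X-X(\la)$ satisfy the hypotheses of Lemma \ref{SS:gens}. All values of $X$ lie in $\fm$. Hence, for $\mu\neq\tau$, both sides of \eqref{E:thin} equal $Xe_\mu$ modulo $\fm\cA$. For $\mu=\tau$ the left side is $\ell_{\tau\la}(\tau)e_\tau\in\fm\cA$.
\end{proof}

\subsection{\bf Thick Blocks}\label{SS:thick}
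Let $B$ be thick, and keep the setting of Section \ref{S:deform}. Define functions $X$ and $Y$ on $\La$ by
$$\bigl(X(\nu),Y(\nu)\bigr)=\begin{cases}(\ep/\xi_\nu,\ \delta\xi_\nu)&\text{if $\nu$ is even},\\(\delta\xi_\nu,\ \ep/\xi_\nu)&\text{if $\nu$ is odd}.\end{cases}$$
They are compatible by Lemma \ref{SS:factors}(a), and they place the weights on the conic $XY=\ep\delta$. Put $\xi_\beta=0$ for a dummy symbol $\beta$. For $\beta$ even and $\gamma$ odd, dummies allowed, define the secant
$$\phi_{\beta\gamma}=\phi_{\gamma\beta}=\ep-\xi_\beta X-\xi_\gamma Y+\delta\xi_\beta\xi_\gamma.$$
If $\beta$ and $\gamma$ have opposite parity and $\rho\in\La$ has the parity of $\beta$, then
\begin{equation}\label{E:secant}
\phi_{\beta\gamma}(\rho)=(\xi_\rho-\xi_\beta)(\ep/\xi_\rho-\delta\xi_\gamma).
\end{equation}
The first factor is zero for $\rho=\beta$ and a unit otherwise. If $\gamma\in\La$, the second factor is associate to the element $f$ of the pair $\rho,\gamma$.

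For $\mu\gtrdot\la$ set $\ell_{\mu\la}=\phi_{\bar\mu\la}$. Condition (i) of Lemma \ref{SS:gens} holds because $\La_\la\setminus\La_\mu\subseteq\{\la,\bar\mu\}$. Along a chain $\mu_0\gtrdot\dots\gtrdot\mu_m$, the indices of the secants $\ell_{\mu_{i-1}\mu_i}$ are $\bar\mu_0$ and the weights $\gamma$ with $\mu_0\succ\gamma\succeq\mu_m$, each occurring once. So condition (ii) follows from \eqref{E:secant} and Lemmas \ref{SS:factors}(a) and \ref{SS:form}(a). Two more lemmas will allow us to choose the descending arrows coherently.

\begin{lem}[A]
Let $\Omega$ consist of the elements of $\La$ in or above some row. Every compatible function $\zeta$ on $\Omega$ is the restriction of a polynomial in $X$ and $Y$ over $R$.
\end{lem}

\begin{proof}
For $\la\in\Omega$ choose a chain $\tau=\mu_0\gtrdot\dots\gtrdot\mu_m=\la$, and put $\psi_\la=\prod_{i=1}^m\phi_{\mu_{i-1}\bar\mu_i}$. In particular $\psi_\tau=1$. For $\la\ne\tau$ the indices in this product are $\bar\la$ and the elements $\rho\succ\la$ of $\La$. By \eqref{E:secant}, $\psi_\la$ vanishes at all weights other than $\la$ in or above the row of $\la$, and $\psi_\la(\la)\doteq\prod_{\rho\succ\la}f_{\rho\la}$.

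Run through $\Omega$ from the top down. If $\zeta$ vanishes at all weights preceding $\la$, then $\zeta(\la)$ is divisible by each $f_{\rho\la}$. By Lemma \ref{SS:factors}(d) it is divisible by their product. Subtracting a multiple of $\psi_\la$ makes $\zeta$ vanish at $\la$ as well.
\end{proof}

\begin{lem}[B]
There are admissible $x_{\la\mu}$ for the covers $\mu\gtrdot\la$, and generators $v_{\la\rho}$ of $e_\la\Delta(\rho)$ for $\rho\succeq\la$, such that $x_{\la\mu}v_{\mu\rho}=v_{\la\rho}$ whenever $\rho\succeq\mu\gtrdot\la$.
\end{lem}

\begin{proof}
We use induction on the row of $\la$, from the top down, and always take $v_{\la\la}=v_\la$. If $\tau\gtrdot\la$, choose any $x_{\la\tau}$ and put $v_{\la\tau}=x_{\la\tau}v_\tau$. Any lower $\la$ is covered by two elements $\mu$ and $\bar\mu$. Choose $x_{\la\mu}$ and $x_{\la\bar\mu}$ arbitrarily, and define $\zeta\colon\Omega=\La_\mu\cap\La_{\bar\mu}\to R^\times$ by
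$$x_{\la\mu}v_{\mu\rho}=\zeta(\rho)\,x_{\la\bar\mu}v_{\bar\mu\rho}.$$

Let $\nu\gtrdot\mu$. By Lemma \ref{SS:gens}(c), $x_{\la\mu}x_{\mu\nu}=x_{\la\bar\mu}x_{\bar\mu\nu}\psi$ for some polynomial $\psi$ in $X$ and $Y$. Applying this to the vectors $v_{\nu\rho}$ shows that $\zeta=\psi$ on $\La_\nu$. Any two comparable elements of $\Omega$ lie in one such $\La_\nu$. So $\zeta$ is compatible, and by Lemma (A) it extends to a polynomial $\hat\zeta$.

The functions $X$ and $Y$ take values in $\fm$, and $\hat\zeta(\tau)$ is a unit. Hence all values of $\hat\zeta$ are units, and $\hat\zeta x_{\la\bar\mu}$ is admissible. After replacing $x_{\la\bar\mu}$ by this element, the two prescriptions for $v_{\la\rho}$ agree for every $\rho\in\Omega$.
\end{proof}

\begin{thm}
Let $\La$ be a finite convex subset of a thick block, and let $a\colon\la\mapsto a_\la$ be as in Theorem \ref{SS:blocks}. There is an isomorphism $A_\La\cong A(\La,a)$ that matches the idempotents $e_\la$.
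\end{thm}

\begin{proof}
In the situation of \eqref{E:plus}, killing $e_\tau$ in $A(\La^+,a)$ gives $A(\La,a)$. So we may assume that $\La$ has a greatest element $\tau$. Take the $x_{\la\mu}$ from Lemma (B) and the $y_{\mu\la}$ from Lemma \ref{SS:gens}. Then $y_{\mu\la}v_{\la\rho}=\phi_{\bar\mu\la}(\rho)v_{\mu\rho}$ for $\rho\succeq\mu$. We verify the relations on the faithful module $\bigoplus_\rho\Delta(\rho)$.

The first relation in \eqref{E:R1} holds by Lemma (B). The second amounts to the identity $\phi_{\bar\nu\mu}\phi_{\bar\mu\la}=\phi_{\bar\nu\bar\mu}\phi_{\mu\la}$, which follows from \eqref{E:secant}.

Let $\mu,\mu'\gtrdot\la$. If $\mu=\tau$, then $(\tau|\la|\tau)=\ell_{\tau\la}(\tau)e_\tau\in\fm\cA$, as \eqref{E:R3} requires. Otherwise let $\nu\gtrdot\mu$. A path from $\mu$ to $\mu'$ annihilates $\Delta(\rho)$ unless $\rho\succeq\mu,\mu'$, and for such $\rho$
$$(\mu|\la|\mu')\,v_{\mu\rho}=\phi_{\overline{\mu'}\la}(\rho)\,v_{\mu'\rho},\qquad(\mu|\nu|\mu')\,v_{\mu\rho}=\phi_{\mu\bar\nu}(\rho)\,v_{\mu'\rho}.$$
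(If $\rho\not\succeq\nu$, then $\rho\in\{\mu,\bar\nu\}$ and both sides of the second formula vanish.) Put
$$\omega=\frac{\xi_{\overline{\mu'}}}{\xi_\mu},\qquad\kappa_\nu=\frac{\omega\xi_\nu-\xi_\la}{\xi_\nu-\xi_{\bar\nu}},\qquad\kappa_{\bar\nu}=\frac{\omega\xi_{\bar\nu}-\xi_\la}{\xi_{\bar\nu}-\xi_\nu}.$$
Then $\kappa_\nu+\kappa_{\bar\nu}=\omega$ and $\kappa_\nu\xi_{\bar\nu}+\kappa_{\bar\nu}\xi_\nu=\xi_\la$. Comparing the coefficients of $X$, $Y$ and $1$ gives
$$\phi_{\overline{\mu'}\la}=\kappa_\nu\phi_{\mu\bar\nu}+\kappa_{\bar\nu}\phi_{\mu\nu}+(1-\omega)(\ep-\delta\xi_\mu\xi_\la).$$
If $\bar\nu$ is a dummy, then $\nu=\tau$, and $\phi_{\mu\nu}$ vanishes on $\La_\mu=\{\tau,\mu\}$. If $\mu'=\bar\mu$, then $\omega=1$. In all cases we obtain
$$(\mu|\la|\mu')=\sum_{\nu\gtrdot\mu}\kappa_\nu\,(\mu|\nu|\mu')+(1-\omega)(\ep-\delta\xi_\mu\xi_\la)e_\mu\quad\text{in }\cA.$$
Modulo $\fm$ the last term disappears, and $\kappa_\nu$ becomes the coefficient \eqref{E:coeff} with $b=a$. This proves \eqref{E:R2} and \eqref{E:R3}.
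\end{proof}

\begin{cor}
Suppose that $\La$ has a greatest element $\tau$, and that $\la$ lies $m\ge1$ rows below $\tau$. Then
$$\End_\fg P(\la)\cong\C[X,Y]\Big/\Bigl(XY,\ \ X^m\prod_{\substack{\nu\in\La_\la\\ \nu\text{ even}}}a_\nu+Y^m\prod_{\substack{\nu\in\La_\la\\ \nu\text{ odd}}}a_\nu\Bigr).$$
\end{cor}

\begin{proof}
By Lemma \ref{SS:gens}(c), $e_\la A_\La e_\la$ is generated by the images of $X$ and $Y$, and $XY=\ep\delta$ maps to zero. The set $\La_\la$ has $m$ even and $m$ odd elements. Pair them off. The product of the $m$ resulting secants annihilates $e_\la$, and modulo $\fm$ this is the second relation. Both algebras have dimension $2m$.
\end{proof}

\section{Koszulity and Equivalences of Blocks}

\subsection{\bf Koszulity}\label{SS:Koszul}
A graded projective resolution is \emph{linear} if its $i$th term is generated in degree $i$. A nonnegatively graded algebra with semisimple degree zero part is \emph{Koszul} if its simple modules, placed in degree zero, have linear resolutions. We use the theorem of Green and Huang \cite{GH} that the quotient of a path algebra by an ideal with a quadratic Gr\"obner basis is Koszul.

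\begin{thm}
Let $\La$ be a finite convex subset of any block of $\cO$, and grade $A_\La$ by path length. Then
\begin{itemize}
\item[(a)] $A_\La$ is quadratic, and $A_\La\cong\gr A_\La$;
\item[(b)] $A_\La$ is Koszul;
\item[(c)] every standard $A_\La$-module has a linear projective resolution.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) follows from Proposition \ref{SS:thinblocks} and Theorem \ref{SS:thick}. By Proposition \ref{SS:alg}(a) and \eqref{E:plus}, $\dim A_\La$ is the number of normal paths. So the paths containing no leading term form a basis. This says that the defining relations are a Gr\"obner basis, and (b) follows.

Let $A^+$ be the subalgebra generated by the idempotents and the ascending arrows. The ascending normal paths form a basis of $A^+$, so the same argument shows that $A^+$ is Koszul. As a right $A^+$-module, $A_\La=\bigoplus_{\la\preceq\nu}x_{\la\nu}A^+$ with $x_{\la\nu}A^+\cong e_\nu A^+$, where $x_{\la\nu}$ is the descending normal path. Thus $A_\La\otimes_{A^+}-$ is exact. It sends the simple module at $\nu$ to the standard module $A_\La e_\nu/\sum_{\rho\succ\nu}A_\La e_\rho A_\La e_\nu$, and it sends linear resolutions to linear resolutions.
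\end{proof}

\subsection{\bf The Koszul Dual}\label{SS:dual}
Let $A_\La^!=\Ext^\bullet_{A_\La}(L,L)$, where $L$ is the direct sum of the simple modules. The definition of $A(\La,b)$ applies equally to the opposite poset $\La^{\op}$.

\begin{thm}
Let $\La$ be a finite convex subset of a thick block. Put $a^!_\nu=1/a_\nu$ for $\nu$ even and $a^!_\nu=a_\nu$ for $\nu$ odd. Then $A_\La^!\cong A(\La^{\op},a^!)$.
\end{thm}

\begin{proof}
The Yoneda algebra of a Koszul algebra is the opposite of its quadratic dual \cite[Thm.\ 2.10.1]{BGS}. Since our relations are stable under reversal, $A_\La^!$ is the quotient of $\C\Gamma_\La$ by their orthogonal complement. This complement is spanned by the sums of two parallel monotone paths of length two, together with the relations
\begin{equation}\label{E:dual}
(\mu|\nu|\mu')=-\sum_{\la\lessdot\mu}\frac{\omega a_\nu-a_\la}{a_\nu-a_{\bar\nu}}\,(\mu|\la|\mu')\qquad(\nu\gtrdot\mu,\mu'),
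\end{equation}
where $\omega=a_{\overline{\mu'}}/a_\mu$. We show that rescaling the arrows turns these into the relations of $A(\La^{\op},a^!)$.

Put $\omega^!=a^!_{\overline{\mu'}}/a^!_\mu$. Put $m_\nu=1/a_\nu$ for $\nu$ even and $m_\nu=1$ for $\nu$ odd. For $\nu\gtrdot\mu,\mu'\gtrdot\la$, direct substitution gives
$$\frac{m_\nu m_\la}{m_\mu m_{\mu'}}(\omega a_\nu-a_\la)=C\,(\omega^!a^!_\la-a^!_\nu),$$
with $C=1$ for $\mu$ odd and $C=-a_\mu a_{\bar\mu}$ for $\mu$ even.

Choose signs $\iota_\nu$ with $\iota_{\bar\nu}=-\iota_\nu$. Number the rows of $\La$ from the top, and let $k_n$ be nonzero constants. For $\mu\gtrdot\la$ with $\mu$ in the $n$th row, multiply the descending arrow by $\iota_\mu$ and the ascending arrow by $\iota_\la k_nm_\mu/(k_{n+1}m_\la)$. The relations among monotone paths become \eqref{E:R1}. The coefficient of $(\mu|\la|\mu')$ in \eqref{E:dual} becomes
$$\frac{\omega^!a^!_\la-a^!_\nu}{a^!_\la-a^!_{\bar\la}}\cdot\left[-C\,\frac{k_{n-1}k_{n+1}}{k_n^2}\cdot\frac{\iota_\la(a^!_\la-a^!_{\bar\la})}{\iota_\nu(a_\nu-a_{\bar\nu})}\right].$$
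The bracket is nonzero and depends only on $n$. Choose the $k_n$ recursively so that it equals $1$. What remains is the coefficient \eqref{E:coeff} for $(\La^{\op},a^!)$.
\end{proof}

\subsection{\bf Recovering the Parameters}\label{SS:rigid}
We next show that the parameters in the relations cannot be scaled away.

\begin{lem}
Suppose that $A(\La,b)\cong A(\La,b')$ by an isomorphism fixing every $e_\la$. Let $\{\mu,\bar\mu\}$ be a full row. Assume that $\La$ meets both adjacent rows, and that at least one of them is full. Then there is $j\in\{\pm1\}$ such that
$$b'_{\bar\mu}/b'_\mu=(b_{\bar\mu}/b_\mu)^j,\qquad b'_\la/b'_\nu=(b_\la/b_\nu)^j\quad\text{for all }\nu\gtrdot\mu\gtrdot\la.$$
\end{lem}

\begin{proof}
By passing to the associated graded algebras of the radical filtrations, we may assume that the isomorphism multiplies each arrow by a scalar. Put $\omega=b_{\bar\mu}/b_\mu$ and $w=b_\la/b_\nu$; neither equals $1$. Divide the coefficient at $\nu$ in \eqref{E:R3} by the one in \eqref{E:R2}, first for $\mu$ and then for $\bar\mu$. This gives the point
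$$(Q,\bar Q)=\Bigl(\frac{\omega-w}{1-w},\ \frac{\omega^{-1}-w}{1-w}\Bigr),$$
which lies on the line $Q+\omega\bar Q=1+\omega$. Primes will denote the same quantities for $b'$.

By \eqref{E:R1}, the ratio of the scalars on the arrows $\la\to\mu$ and $\la\to\bar\mu$ does not depend on $\la$. Likewise the ratio for $\nu\to\mu$ and $\nu\to\bar\mu$ does not depend on $\nu$. The paths $(\mu|\nu|\mu')$ are linearly independent, so $(Q',\bar Q')=(\theta Q,\theta^{-1}\bar Q)$ with $\theta$ independent of $\nu$ and $\la$.

By hypothesis $w$ takes at least two values, and these give distinct points. So the scaling by $(\theta,\theta^{-1})$ carries the line for $\omega$ to the line for $\omega'$. This means that $\omega'=\theta^2\omega$ and $1+\omega'=\theta(1+\omega)$, whence $(\theta-1)(\theta\omega-1)=0$. If $\theta=1$, then $\omega'=\omega$ and $w'=w$. If $\theta=1/\omega$, then $\omega'=1/\omega$ and $w'=1/w$.
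\end{proof}

\begin{cor}
Let $\La$ be a finite convex subset of a thick block, with at least four full rows. Then $A_\La^!$ is not isomorphic to $A_{\La'}$ for any finite convex subset $\La'$ of any block.
\end{cor}

\begin{proof}
Suppose that $A(\La^{\op},a^!)\cong A_{\La'}$. After composing with an inner automorphism, the isomorphism matches the vertex idempotents and so identifies the quivers. Hence $\La'$ lies in a thick block; let $a'$ be its parameters. The rows are the classes of vertices with the same neighbors. The maximal vertices are those at which all loops of length two vanish. So we have identified $\La'$ with $\La^{\op}$ as a poset.

Take four consecutive full rows and apply the lemma to the middle two. The ratio of the two values of $a^!$ in a full row is not $\pm1$, because $\alpha_0\alpha_1\ne0$. Hence the two exponents $j$ agree. It follows that $a'$ is proportional to $1/a$ on the union of the two even rows if $j=1$, and on the union of the two odd rows if $j=-1$. But $a'$ has the same sum over any two full rows of equal parity. The sum of $1/a$ over row $n$ is $2\alpha_i/(\alpha_i^2-n^2p^2q^2)$, which is different for the two rows. This is a contradiction.
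\end{proof}

\subsection{\bf Classification of the Blocks}\label{SS:equiv}
For a block $B$ of central charge $c$, put $H(B)=\{h_\la-(c-1)/24\mid\la\in B\}$.

\begin{thm}
The categories $\cO^B$ and $\cO^{B'}$ are equivalent as $\C$-linear categories if and only if one of the following holds:
\begin{itemize}
\item[(a)] $B$ and $B'$ are finite and have the same number of elements;
\item[(b)] $B$ and $B'$ are thin, and $pq$ and $p'q'$ have the same sign;
\item[(c)] $B$ and $B'$ are thick, and $H(B')=kH(B)$ for some real $k>0$.
\end{itemize}
For thick blocks, the condition in {\rm(c)} holds exactly when $pq$ and $p'q'$ have the same sign and the points $(r_0/q,s_0/p)$ and $(r_0'/q',s_0'/p')$ lie in one orbit of the group generated by $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(1-x,1-y)$.
\end{thm}

\begin{proof}
In a thick block the three smallest values of $|a_\la|$ are $|\alpha_0|$, $|pq|-|\alpha_1|$ and $|pq|+|\alpha_1|$, and they determine the others. So the condition in (c) says that the two blocks have the same sign of $pq$ and the same numbers
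\begin{equation}\label{E:inv}
\Bigl|\frac{\alpha_0}{pq}\Bigr|=\Bigl|\frac{r_0}q-\frac{s_0}p\Bigr|,\qquad\Bigl|\frac{\alpha_1}{pq}\Bigr|=\Bigl|\frac{r_0}q+\frac{s_0}p-1\Bigr|.
\end{equation}
This proves the last assertion.

An equivalence induces an isomorphism of $\Ext^1$-quivers, and these are the doubled Hasse diagrams \cite[\S\S4.3, 4.4]{BNW}. So the two blocks are finite of the same size, both thin, or both thick. In an infinite block, all objects have finite length exactly when $pq<0$. Hence the signs agree.

Suppose that the blocks are thick. The weight in row $0$ is the only vertex with exactly two neighbors, so the bijection $B\to B'$ preserves the rows and the order. Let $\La$ and $\La'$ consist of rows $0$, $1$ and $2$. The equivalence induces an isomorphism $A_\La\cong A_{\La'}$ matching the idempotents. By Theorem \ref{SS:thick} and Lemma \ref{SS:rigid}, the ratios $(\alpha_1+pq)/(\alpha_1-pq)$ and $(\alpha_0+2pq)/(\alpha_0-2pq)$ agree, up to inversion, with those of $B'$. Therefore the numbers \eqref{E:inv} agree.

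Conversely, suppose that one of (a)--(c) holds. In case (a), apply Proposition \ref{SS:thinblocks}. In the other cases choose a poset isomorphism $B\to B'$. For thick blocks, choose it so that $a'$ is proportional to $a$ on each parity class, which is possible because the numbers \eqref{E:inv} agree. Let $\La(n)\subset B$ and $\La'(n)\subset B'$ consist of the weights at distance at most $n$ from the extremal weight. Let $I_n$ be the set of isomorphisms $A_{\La(n)}\to A_{\La'(n)}$ matching the idempotents. It is nonempty by Proposition \ref{SS:thinblocks} and Theorem \ref{SS:thick}.

If $pq>0$, then $A_{\La(n)}=eA_{\La(n+1)}e$ with $e=\sum_{\la\in\La(n)}e_\la$. If $pq<0$, then $A_{\La(n)}$ is the quotient of $A_{\La(n+1)}$ by the ideal generated by $1-e$. In both cases we get maps $I_{n+1}\to I_n$. Each $I_n$ is a torsor for the linear algebraic group of automorphisms of $A_{\La(n)}$ fixing the idempotents. Images of homomorphisms of algebraic groups are closed, so the images of the $I_m$ in $I_n$ form a decreasing chain of nonempty closed sets. Each such chain stabilizes, and therefore $\varprojlim I_n\neq\emptyset$.

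Fix a compatible system of isomorphisms. If $pq<0$, then $\cO^B$ is the increasing union of the categories of finite-dimensional $A_{\La(n)}$-modules, and the system gives the required equivalence. If $pq>0$, the system gives an equivalence between the categories of finite direct sums of the projective modules $P(\la)$. Every object of $\cO^B$ is a quotient of such a sum. It is also noetherian, since it has a finite highest weight filtration and submodules of Verma modules are finitely generated \cite{FF}. So every object has a presentation by such sums, and the equivalence extends to $\cO^B\simeq\cO^{B'}$.
\end{proof}

\begin{rems}
1. The vacuum module of the minimal model with parameters $p,q\geq2$ has $r_0=s_0=1$. So the vacuum blocks of distinct minimal models are pairwise inequivalent. Equivalences between different central charges do occur. The trivial block at $c=0$ and the block of $(c,h)=(\frac12,\frac1{16})$ both give the point $(\frac12,\frac13)$, and they are equivalent.

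2. The smallest nontrivial instance of Theorem \ref{SS:thick} can be checked by hand. Let $c=0$, label the weights by $h$, and take $\La=\{0,1,2,5\}$, so that $a=(1,5,-7,-11)$. The theorem gives
$$(1|5|1)=\tfrac{48}5(1|0|1),\qquad(2|5|2)=\tfrac{72}7(2|0|2),\qquad(1|5|2)=12\,(1|0|2),$$
and the reverse of the last relation. The number $\frac{48}{5}\cdot\frac{72}{7}/12^2=\frac{24}{35}$ does not depend on the scaling of the arrows. Alternatively, one can take the descending arrows from $d_{-1}$, $d_{-2}$ and the singular vectors
\begin{gather*}
d_{-1}^4-\tfrac{20}3d_{-2}d_{-1}^2+4d_{-2}^2+4d_{-3}d_{-1}-4d_{-4},\\
d_{-1}^3-6d_{-2}d_{-1}+6d_{-3}
\end{gather*}
of $M(1)$ and $M(2)$, and the ascending arrows from their images under $\sigma$. A computation in $P(1)$ and $P(2)$ then gives the coefficients $-\frac{2240}3$, $-288$ and $-560$, with the same invariant $\frac{24}{35}$.

3. The substitution $(c,h)\mapsto(26-c,1-h)$ replaces $A(\La,a)$ by $A(\La^{\op},a)$, while Koszul duality replaces it by $A(\La^{\op},a^!)$. We do not know whether the latter algebras describe a natural category of representations.
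\end{rems}

\end{document}
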